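\documentclass{llncs}

\usepackage{amsmath,amssymb,stmaryrd}

\def\set#1{{\left\{ #1 \right\}}}
\def\nats{{\mathbb{N}}}
\def\integers{{\mathbb{Z}}}
\def\rats{{\mathbb{Q}}}
\def\reals{{\mathbb{R}}}
\def\sem#1{\llbracket #1\rrbracket}
\def\up{{\uparrow}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\post}{post}

\begin{document}

\title{Completeness of Bounded Underapproximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A bounded underapproximation of a program keeps only the executions that lie in
a language $w_1^*\cdots w_k^*$. We prove that these underapproximations are
complete for recursive programs over Petri net counters, also known as pushdown
vector addition systems: every semilinear set of reachable configurations is
reached within a single bounded language. Hence the reachability set equals one
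of its bounded underapproximations if and only if it is semilinear. This is a
common generalization of the Parikh-boundedness of context-free languages and
of Leroux's flatness theorem for Petri nets.

The proof has two parts. The first is a covering theorem: for \emph{every}
well-quasi-order on a semilinear set, the set is covered by finitely many linear
sets $x+\nats(y_1-x)+\cdots+\nats(y_h-x)$ in which all the $y_j$ lie above $x$.
The second realizes each such linear set by pumping a run.

As applications, we show that acceleration terminates on exactly the semilinear
pushdown vector addition systems, and that inclusion of a semilinear set in the
reachability set of such a system is decidable. We also prove that every
language of an amalgamation system with a semilinear Parikh image is
Parikh-bounded, and we determine the graph monoids whose valence automata have
this property.
\end{abstract}

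\section{Introduction}

A program with procedures and counters is described by a context-free language
$L$ of control flow paths together with the action of each path on the counters.
The set of configurations reachable along $L$ is hard to compute, so analyses
often settle for a subset. Ganty, Majumdar and Monmege \cite{GMM} proposed to
replace $L$ by $L\cap B$, where $B=w_1^*\cdots w_k^*$. For Petri net counters,
which can be incremented and decremented but not tested for zero, the
configurations reachable along $L\cap B$ form a computable semilinear set. As
evidence that much of $L$ survives, they gave a constructive proof of the
\emph{Parikh-boundedness} theorem of \cite{LL79,BL81}: one can choose $B$ so that
$L\cap B$ and $L$ have the same Parikh image.

Parikh equivalence does not preserve what a program computes. Let $a$ increment
a first counter and let $b$ move one unit from the first counter to a second.
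The languages $\set{a,b}^*$ and $b^*a^*$ have the same Parikh image, but from
$(0,0)$ they reach $\nats^2$ and $\nats\times\set{0}$, respectively. The
iterative scheme of \cite{GMM} eventually inspects each path. What one would
like to know is whether \emph{one} bounded language accounts for \emph{all}
reachable configurations. For this the reachability set must be semilinear. We
show that nothing else is required. The paper makes three contributions.

\smallskip\noindent
{\bf A covering theorem for well-quasi-orders.}
Take any well-quasi-order on a semilinear set $S$. We prove that $S$ is covered
by finitely many linear sets, each with some base $x$ and with periods of the
form $y-x$ where $y$ lies above $x$ (Th.~\ref{th:cover}). The order need not be
definable, computable, or compatible with addition. The main step combines
Kronecker's approximation theorem with a cutting-plane argument.

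\smallskip\noindent
{\bf Completeness for programs with counters and procedures.}
Every semilinear subset of the reachability set, or of the reachability
relation, of a pushdown vector addition system is captured by a bounded language
(Th.~\ref{th:pvas}). Neither the whole reachability set nor the procedure
summaries have to be semilinear. We prove this for a larger class of
\emph{monotone} recursive programs (Th.~\ref{th:main}). It follows that
acceleration terminates whenever its result is representable, and that Newton's
iteration reaches every semilinear summary in finitely many steps. Using the
recent decidability of reachability \cite{GKM}, we also decide all positive
$\forall\exists$ sentences about the reachability relation.

\smallskip\noindent
{\bf Parikh-boundedness beyond context-free languages.}
The same argument applies to all amalgamation systems in the sense of
\cite{ASSZ} (Th.~\ref{th:amal}). For valence automata over graph monoids, which
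model combinations of stacks and counters, we obtain a dichotomy: either every
language with a semilinear Parikh image is Parikh-bounded, or the storage is
Turing-complete.

\smallskip\noindent
{\bf Related Work.}
Systems whose reachability set is captured by a bounded language are called
\emph{flattable}. Flattability characterizes the termination of acceleration
\cite{BFLS}. It was established for several classes of Petri nets in
\cite{LS05}, then by Leroux for all semilinear Petri nets \cite{Ler13}, and by
Guttenberg for semilinear Petri nets with nested zero tests \cite{Gut24}. Nested
zero tests correspond to the finite-index fragment of the pushdown model
\cite{AG11}. Bizi\`ere, Leroux and Sutre \cite{BLS} showed that reachability sets
of branching vector addition systems are sections of Petri net reachability
sets, and deduced that they are computable when semilinear. No such reduction
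exists for pushdown systems, which weakly compute functions far beyond those of
Petri nets \cite{LPSS}. For recursive integer programs, Ganty, Iosif and
Kone\v{c}n\'y \cite{GIK} proved a completeness theorem under the assumption that
the control language is already bounded.

Our order on runs and its pumping property adapt those of Leroux, Praveen,
Schnoebelen and Sutre \cite{LPSS}, which go back to Jan\v{c}ar \cite{Jan90}; see
also \cite{ASSZ,BLS}. The plan of covering a semilinear set with pumped runs, and
treating what is left by induction on the dimension, is Leroux's \cite{Ler13}.
The proofs in \cite{Ler13,Gut24} depend on a further, model-specific theorem,
namely that the cones of pumping directions are definable in linear arithmetic.
Our covering theorem removes the need for it, and so also gives a short proof of
Leroux's result. We do not obtain explicit bounds on the size of $B$, and we do
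not address the problem of deciding semilinearity.

\section{Preliminaries}

Following \cite{GMM}, we call $w_1^*\cdots w_k^*$ an \emph{elementary bounded
language}. These languages are closed under homomorphisms and concatenation.
Since they contain $\varepsilon$, we have $B_1\cup B_2\subseteq B_1\cdot B_2$. We
write $\Pi(w)$ for the Parikh image of a word $w$, the vector that counts each of
its letters. A language $L$ is \emph{Parikh-bounded} if $\Pi(L\cap B)=\Pi(L)$ for
some elementary bounded $B$.

\smallskip\noindent
{\bf Vectors.}
Vectors are compared componentwise. A set $S\subseteq\nats^d$ is \emph{linear} if
$S=\kappa(\nats^r)$ for an affine map $\kappa$ with coefficients in $\nats$. It
is \emph{semilinear} if it is a finite union of linear sets. The semilinear sets
are, effectively, the sets definable in Presburger arithmetic \cite{GS66}. The
Parikh image of a context-free language (CFL) is effectively semilinear
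\cite{Par66}.

\smallskip\noindent
{\bf Well-quasi-orders.}
A quasi-order $\preceq$ is a \emph{well-quasi-order} (wqo) if every infinite
sequence $x_0,x_1,\ldots$ has indices $i<j$ with $x_i\preceq x_j$. Wqos are
closed under restriction and under finite products, intersections and disjoint
unions. They can be \emph{pulled back} along any map $f$, by comparing $f(x)$
with $f(y)$. We write $\up x=\set{y\mid x\preceq y}$.

Let $s$ and $t$ be finite ordered trees with labels in a wqo. Then $s$
\emph{embeds} in $t$ if $t$ has a subtree $t'$ (possibly $t$) such that the root
label of $s$ is below that of $t'$, and the immediate subtrees of $s$ embed in
distinct immediate subtrees of $t'$, in the same order. By Kruskal's theorem
\cite{Kru60}, embedding is a wqo.

\smallskip\noindent
{\bf Fans.}
Let $\preceq$ be a wqo on a subset of $\integers^d$. A \emph{fan} is a pair
$(x,F)$, where $x$ is an element and $F$ is a finite subset of $\up x$. We put
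\[
\lin(x,F)=x+\sum_{y\in F}\nats\,(y-x)\enspace,\qquad
\cone(x,F)=\sum_{y\in F}\reals_{\geq0}\,(y-x)\enspace .
\]
A set is \emph{coverable} if it is contained in a finite union of sets
$\lin(x,F)$, where each $(x,F)$ is a fan.

\smallskip\noindent
{\bf Programs.}
A \emph{program} consists of a finite set $\mathcal{X}$ of variables, each $X$
with a dimension $m_X\in\nats$, and a finite set $\delta$ of productions. A
production $p$ has the form $X\rightarrow Y_1\cdots Y_k$ with $k\geq0$, and it
carries a semilinear \emph{constraint}
\[K_p\subseteq\nats^{m_X}\times\nats^{m_{Y_1}}\times\cdots\times\nats^{m_{Y_k}}\enspace .\]
Runs are finite trees, defined inductively. If $t_1,\ldots,t_k$ are runs of
$Y_1,\ldots,Y_k$ and $(u,\val t_1,\ldots,\val t_k)\in K_p$, then
$t=(p,u)[t_1,\ldots,t_k]$ is a \emph{run} of $X$. Its \emph{value} is $\val t=u$
and its \emph{trace} is $\tr(t)=p\cdot\tr(t_1)\cdots\tr(t_k)\in\delta^*$. The
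\emph{summary} $\sem{X}$ is the set of values of the runs of $X$. For
$B\subseteq\delta^*$, we write $\sem{X}_B$ for the set of values of the runs of
$X$ with trace in $B$.

A \emph{loop} $C$ on $X$ is defined like a run of $X$, except that exactly one
leaf is a \emph{hole}. The hole carries an arbitrary vector of $\nats^{m_X}$ and
counts as a run of $X$ with that value. The hole alone is a trivial loop. The
trace of $C$ is the pair $(\ell,r)$ of words read before and after the hole.
Filling the hole with a run $t$ of $X$ that has the value of the hole gives a run
$C[t]$ with trace $\ell\cdot\tr(t)\cdot r$.

A program is \emph{monotone} if, for every variable $X$, every loop $C$ on $X$
and every $v\in\nats^{m_X}$, there is a loop $C+v$ on $X$ with the same trace as
$C$, whose root and hole values are those of $C$ increased by $v$. We shall see
in Sect.~\ref{sec:app} that pushdown vector addition systems are monotone
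programs, a value being a pair of entry and exit configurations.

\smallskip\noindent
{\bf Proof Plan.}
Our goal is the following theorem.

\begin{theorem}\label{th:main}
Let $X$ be a variable of a monotone program and let $S\subseteq\sem{X}$ be
semilinear. Then $S\subseteq\sem{X}_B$ for an elementary bounded language $B$,
which can be computed from the program, $X$ and $S$.
\end{theorem}

\noindent
We derive it from a statement in which programs do not appear.

\begin{theorem}\label{th:cover}
A semilinear set $S\subseteq\nats^d$ is coverable with respect to every wqo
on~$S$.
\end{theorem}

Section~\ref{sec:cover} proves Th.~\ref{th:cover}. In Sect.~\ref{sec:bounded} we
order the points of $S$ by comparing runs that produce them, and show that each
set $\lin(x,F)$ is produced within a bounded language.

To see where the difficulty lies, recall that a wqo on runs is usually exploited
by writing a summary as a finite union of translated monoids, one for each
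minimal run \cite{LPSS}. Pumping realizes each \emph{finitely generated}
submonoid within a bounded language. This is not enough. The line of slope
$\sqrt2$ splits $\nats^2$ into two monoids, and the cone of a finitely generated
submonoid of either one misses the direction $(1,\sqrt2)$. So finitely many
translates of such submonoids never cover $\nats^2$. Our first lemma shows that
a wqo cannot behave in this way.

\section{A Covering Theorem for Well-Quasi-Orders}\label{sec:cover}

We cover first one irrational direction, then all directions, and finally all
lattice points.

\subsection{Covering Directions}

We use Kronecker's theorem in the following form \cite[Ch.~XXIII]{HW}: if the
coordinates of $v\in\reals^d$ are linearly independent over $\rats$, then
$\integers^d-\reals_{\geq0}v$ is dense in $\reals^d$.

\begin{lemma}\label{lem:irr}
Let $d\geq1$, let $\preceq$ be a wqo on $\integers^d$, and let the coordinates of
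$v\in\reals^d$ be linearly independent over $\rats$. Then $v$ is in the interior
of the cone of some fan.
\end{lemma}
\begin{proof}
Suppose not. For $x\in\integers^d$, let $Q_x$ be the convex cone generated by all
the vectors $y-x$ with $y\in\up x$. Then $v$ is not in the interior of $Q_x$.
Otherwise $Q_x$ would contain a simplex with $v$ in its interior, and finitely
many vectors $y-x$ would generate the vertices of that simplex.

By the supporting hyperplane theorem there is a nonzero linear form $g_x$ on
$\reals^d$ such that $g_x\geq0$ on $Q_x$ and $g_x(v)\leq0$. The open half-space
\[H_x=\set{y\in\reals^d\mid g_x(y)<g_x(x)}\]
has three properties: it is disjoint from $\up x$, it has $x$ on its boundary,
and $H_x+\reals_{\geq0}v\subseteq H_x$.

We construct $x_0,x_1,\ldots\in\integers^d$ such that
$x_n\in O_n=\bigcap_{i<n}H_{x_i}$, where $O_0=\reals^d$. Assume that $O_n$ is
nonempty. As it is open, Kronecker's theorem gives $x_n\in\integers^d$ and
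$\lambda\geq0$ with $x_n-\lambda v\in O_n$. Since
$O_n+\reals_{\geq0}v\subseteq O_n$, we get $x_n\in O_n$. Now $O_n$ is a
neighborhood of a boundary point of $H_{x_n}$. So $O_{n+1}=O_n\cap H_{x_n}$ is
nonempty and the construction continues.

For all $i<j$ we have $x_j\in H_{x_i}$, hence $x_i\not\preceq x_j$. This is
impossible in a wqo.
\qed
\end{proof}

\begin{lemma}\label{lem:dir}
For every wqo on $\integers^d$ there are finitely many fans whose cones cover
$\reals^d$.
\end{lemma}
\begin{proof}
By induction on $d$, the case $d=0$ being trivial. As the unit sphere is compact,
it suffices to cover a neighborhood of each $v\neq0$ by the cones of finitely
many fans.

Let $V$ be the smallest subspace of $\reals^d$ that contains $v$ and is spanned
by rational vectors, and let $e=\dim V\geq1$. The group $V\cap\integers^d$ is a
direct summand of $\integers^d$. After a change of basis of $\integers^d$ we may
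thus assume $V=\reals^e\times\set{0}^{d-e}$. By minimality of $V$, the first $e$
coordinates of $v$ are linearly independent over $\rats$. Let $\pi$ be the
projection on the last $d-e$ coordinates.

For each $z\in\integers^{d-e}$, apply Lem.~\ref{lem:irr} to the restriction of
the wqo to the fiber $\integers^e\times\set{z}$. This gives a fan $(x_z,F_z)$
inside that fiber whose cone contains a neighborhood of $v$ in $V$.

Pull the wqo back to $\integers^{d-e}$ along $z\mapsto x_z$. By induction, there
are finitely many fans $(z,E)$ for this order whose cones cover $\reals^{d-e}$.
Each of them lifts to a fan
\[\bigl(x_z,\;F_z\cup\set{x_{z'}\mid z'\in E}\bigr)\]
for the original order. We claim that the cones of the lifted fans cover a
neighborhood of $v$.

Otherwise, some sequence $w_n\to v$ avoids all of them. Passing to a subsequence,
we may assume that all $\pi(w_n)$ lie in the same $\cone(z,E)$. By
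Carath\'eodory's theorem, after passing to a further subsequence,
\[\pi(w_n)=\sum_{z'\in E_0}\mu_{n,z'}\,(z'-z)\qquad\text{with }\mu_{n,z'}\geq0\enspace,\]
where $E_0\subseteq E$ is fixed and the vectors $z'-z$ with $z'\in E_0$ are
linearly independent. As $\pi(w_n)\to\pi(v)=0$, all $\mu_{n,z'}$ tend to $0$.
Therefore
\[w_n-\sum_{z'\in E_0}\mu_{n,z'}\,(x_{z'}-x_z)\]
belongs to $V$ and tends to $v$. For large $n$ it lies in $\cone(x_z,F_z)$. Then
$w_n$ lies in the cone of the lift of $(z,E)$, a contradiction.
\qed
\end{proof}

\subsection{Covering Lattice Points}

The next lemma is standard. It says that a finitely generated monoid contains
all elements of its group that lie deep enough in its cone.

\begin{lemma}\label{lem:cond}
Let $P\subseteq\integers^d$ be finite, and let $M$, $G$ and $Q$ be the monoid, the
group and the real cone that it generates. There is $c\in M$ with
$(c+Q)\cap G\subseteq M$.
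\end{lemma}
\begin{proof}
The set $U=G\cap\{\sum_{p\in P}\mu_p\,p\mid0\leq\mu_p<1\}$ is finite, and taking
fractional parts shows $Q\cap G\subseteq U+M$. Each element of $U$ is an integer
combination of $P$, so $c+U\subseteq M$ when $c$ is a large multiple of
$\sum_{p\in P}p$. Since $c\in G$, we have $(c+Q)\cap G=c+(Q\cap G)\subseteq M$.
\qed
\end{proof}

The fans of Lem.~\ref{lem:dir} may generate proper subgroups of $\integers^d$ and
so miss whole residue classes. We repair this by adding one element to each fan.

\begin{proposition}\label{prop:lattice}
The set $\integers^d$ is coverable with respect to every wqo on $\integers^d$.
\end{proposition}
\begin{proof}
By induction on $d$, the case $d=0$ being trivial. Call \emph{hyperplane} a set
$\set{w\in\integers^d\mid g(w)=b}$, where $g$ is a nonzero integer linear form and
$b\in\integers$. A nonempty hyperplane is affinely isomorphic to
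$\integers^{d-1}$. So every hyperplane is coverable by induction.

Suppose that $\integers^d$ is not coverable. Coverable sets are closed under
finite unions. Hence there is a chain
$\integers^d=A_1\supseteq A_2\supseteq\cdots$ in which each $A_m$ is a coset of
$m!\,\integers^d$ and is not coverable.

We first claim that there is an $m_0$ such that
\begin{equation}\label{eq:res}
\up x\cap A_m\neq\emptyset\qquad\text{for all }x\in A_{m_0}\text{ and all }m\enspace .
\end{equation}
If not, we can choose successively $m_1<m_2<\cdots$ and $x_i\in A_{m_i}$ with
$\up x_i\cap A_{m_{i+1}}=\emptyset$. For $i<j$ we then have
$x_j\in A_{m_{i+1}}$, hence $x_i\not\preceq x_j$. This contradicts the wqo
property and proves the claim.

The coset $A_{m_0}$ is a translated and scaled copy of $\integers^d$. By
Lem.~\ref{lem:dir}, there are finitely many fans $(x_i,F_i)$ inside $A_{m_0}$
whose cones $Q_i$ cover $\reals^d$. Discard the cones with empty interior. The
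union of the others is closed and dense, so it is still $\reals^d$. For each
remaining $i$, the group $G_i$ generated by $F_i-x_i$ has finite index in
$\integers^d$. Choose $m$ with $m!\,\integers^d\subseteq G_i$ for all these $i$.

By \eqref{eq:res} we can pick $y_i\in\up x_i\cap A_m$. Let $c_i$ be given by
Lem.~\ref{lem:cond} for $P=F_i-x_i$, and put $b_i=y_i+c_i$. If
$w\in A_m\cap(b_i+Q_i)$, then $w-y_i\in(c_i+Q_i)\cap G_i$. So $w-y_i$ is in the
monoid generated by $F_i-x_i$, and
\[w=x_i+(y_i-x_i)+(w-y_i)\in\lin(x_i,F_i\cup\set{y_i})\enspace .\]

It remains to cover the points $w\in A_m$ that lie in no set $b_i+Q_i$. Each
$Q_i$ is generated by finitely many integer vectors. So it is defined by
inequalities $g\geq0$, where $g$ ranges over a finite set $\Phi_i$ of nonzero
integer linear forms. Take $i$ with $w\in Q_i$. As $w-b_i\notin Q_i$, some
$g\in\Phi_i$ satisfies $0\leq g(w)<g(b_i)$. All these points therefore lie in
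finitely many hyperplanes. Thus $A_m$ is coverable, a contradiction.
\qed
\end{proof}

\begin{proof}[of Th.~\ref{th:cover}]
We may assume that $S$ is linear, say $S=\kappa(\nats^r)$. For
$n\in\integers^r$, let $|n|\in\nats^r$ be its vector of absolute values. Define
$n\preceq'n'$ if
\begin{itemize}
\item $n$ and $n'$ are negative in the same coordinates,
\item $|n|\leq|n'|$, and
\item $\kappa(|n|)\preceq\kappa(|n'|)$.
\end{itemize}
This is an intersection of three wqos on $\integers^r$. By
Prop.~\ref{prop:lattice}, finitely many sets $\lin(n,F)$ cover $\integers^r$,
where each $(n,F)$ is a fan for $\preceq'$. If $n$ is negative in some
coordinate, then so is every point of $\lin(n,F)$. Hence the fans with
$n\in\nats^r$ suffice to cover $\nats^r$. For each of them $F\subseteq\nats^r$,
the pair $(\kappa(n),\kappa(F))$ is a fan for $\preceq$, and
$\kappa(\lin(n,F))=\lin(\kappa(n),\kappa(F))$. These sets cover $S$.
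\qed
\end{proof}

\section{Constructing the Bounded Language}\label{sec:bounded}

Fix a monotone program. We order its constraints, then its runs, and then show
that comparable runs can be pumped within a bounded language. The order and the
pumping construction follow \cite{LPSS}.

\smallskip\noindent
{\bf Ordering Constraints.}
Write each constraint as $K_p=\bigcup_i\kappa_i(\nats^{r_i})$. To each
$\alpha\in K_p$ assign the first pair $(i,\lambda)$, in some effective
enumeration, with $\alpha=\kappa_i(\lambda)$. Put $\alpha\leq_p\alpha'$ if the
assigned pairs satisfy $i=i'$ and $\lambda\leq\lambda'$. This is a decidable wqo
on $K_p$. If $\alpha\leq_p\alpha^j$ for $j=1,\ldots,h$, then
\begin{equation}\label{eq:K}
\alpha\leq\alpha^j\text{ for all }j\enspace,\qquad
\alpha+\sum_{j}n_j(\alpha^j-\alpha)\in K_p\text{ for all }n\in\nats^h\enspace .
\end{equation}

\noindent
{\bf Ordering Runs.}
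Label the root of each subrun $(p,u)[t_1,\ldots,t_k]$ of a run by $(p,\alpha)$,
where $\alpha=(u,\val t_1,\ldots,\val t_k)$. A label $(p,\alpha)$ is below
$(p',\alpha')$ if $p=p'$ and $\alpha\leq_p\alpha'$. For runs $s,t$ of the same
variable, put $s\sqsubseteq t$ if $\val s\leq\val t$ and the labeled tree $s$
embeds in the labeled tree $t$.

\begin{lemma}\label{lem:order}
The relation $\sqsubseteq$ is a decidable wqo on the runs of each variable $X$.
If $s=(p,u)[s_1,\ldots,s_k]\sqsubseteq t$, then
$t=C\bigl[(p,u')[t_1,\ldots,t_k]\bigr]$ for a loop $C$ on $X$, where
$s_i\sqsubseteq t_i$ for all $i$ and
\[(u,\val s_1,\ldots,\val s_k)\leq_p(u',\val t_1,\ldots,\val t_k)\enspace .\]
\end{lemma}
\begin{proof}
By Kruskal's theorem, $\sqsubseteq$ is the intersection of two decidable wqos.
If $s\sqsubseteq t$, take the subtree $t'$ of $t$ given by the definition of
embedding. Its root uses the production $p$. So $t'$ is a run of $X$ with $k$
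immediate subtrees $t_1,\ldots,t_k$, and $s_i$ embeds in $t_i$. The comparison of
root labels is the displayed inequality. By \eqref{eq:K} it implies
$\val s_i\leq\val t_i$, so $s_i\sqsubseteq t_i$.
\qed
\end{proof}

\noindent
{\bf Pumping.}
For later use we also keep track of the \emph{Strahler number} of a run. It is
$0$ for a leaf. For any other tree it is the maximum over the immediate subtrees,
plus one if that maximum is attained at least twice.

\begin{lemma}\label{lem:pump}
Let $s,t^1,\ldots,t^h$ be runs of $X$ with $s\sqsubseteq t^j$ for all $j$. One
can compute an elementary bounded language $B$ and a number $N$ with the
following property. For every $n\in\nats^h$, there is a run of $X$ with value
\[\val s+\sum_j n_j(\val t^j-\val s)\enspace,\]
with trace in $B$, and with Strahler number at most $N$.
\end{lemma}
\begin{proof}
By induction on $s=(p,u)[s_1,\ldots,s_k]$; the case $k=0$ needs no induction
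hypothesis. Write $t^j=C_j\bigl[(p,u^j)[t^j_1,\ldots,t^j_k]\bigr]$ as in
Lem.~\ref{lem:order}, and let $(\ell_j,r_j)$ be the trace of $C_j$. The vectors
$f_j=u^j-u$ and $e_j=\val t^j-u$ are nonnegative. The loop $C_j$ has hole value
$u+f_j$ and root value $u+e_j$.

Let $B_i$ and $N_i$ be given by the induction hypothesis for
$s_i,t^1_i,\ldots,t^h_i$. Fix $n\in\nats^h$, and let $t_i$ be the corresponding
run, whose value is $\val s_i+\sum_jn_j(\val t^j_i-\val s_i)$. By \eqref{eq:K},
\[t'=\Bigl(p,\;u+\sum_jn_jf_j\Bigr)[t_1,\ldots,t_k]\]
is a run of $X$.

We now exchange the summands $f_j$ for $e_j$, one at a time. Suppose that the
current run has value $u+f_j+v$, where $v$ is the total of the other summands.
Then $v\geq0$, so the loop $C_j+v$ exists by monotonicity. Filling its hole with
the current run gives a run with value $u+e_j+v$. We do this $n_1$ times for
$j=1$, then $n_2$ times for $j=2$, and so on. The result has value
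$u+\sum_jn_je_j$, as required. Its trace lies in
\[B=\ell_h^*\cdots\ell_1^*\;p^*\;B_1\cdots B_k\;r_1^*\cdots r_h^*\enspace,\]
which does not depend on $n$.

Finally, let $N'$ be at least every $N_i+1$ and at least the Strahler number of
every $t^j$. The trace of a loop determines its shape. So $t'$, and every subtree
that hangs off the path from the new root to $t'$, has Strahler number at most
$N'$. By induction along this path, the whole run has Strahler number at most
$N=N'+1$.
\qed
\end{proof}

\begin{proof}[of Th.~\ref{th:main}]
For each $x\in S$ choose any run $t_x$ of $X$ with value $x$. Pull $\sqsubseteq$
back to $S$ along $x\mapsto t_x$. By Th.~\ref{th:cover}, there are fans
$(x_1,F_1),\ldots,(x_m,F_m)$ with $S\subseteq\bigcup_i\lin(x_i,F_i)$. Apply
Lem.~\ref{lem:pump} to $t_{x_i}$ and the runs $t_y$ with $y\in F_i$. This gives
an elementary bounded $B_i$ with $\lin(x_i,F_i)\subseteq\sem{X}_{B_i}$. So
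$B=B_1\cdots B_m$ satisfies $S\subseteq\sem{X}_B$.

To compute such a $B$, enumerate all finite sets of tuples $(s,t^1,\ldots,t^h)$
of runs of $X$ with $s\sqsubseteq t^j$ for all $j$. For each set, test whether
the linear sets $\val s+\sum_j\nats(\val t^j-\val s)$ cover $S$. This is a
Presburger sentence. We have just shown that some test succeeds, and
Lem.~\ref{lem:pump} then yields $B$.
\qed
\end{proof}

\begin{remark}\label{rem:more}
The proof gives two further facts. First, all points of $S$ are produced by runs
of uniformly bounded Strahler number. Second, on an arbitrary semilinear $S$, the
enumeration halts if and only if $S\subseteq\sem{X}$.
\end{remark}

\section{Applications}\label{sec:app}

We first treat recursive counter machines, the setting of the introduction, and
then other kinds of storage.

\subsection{Recursive Counter Machines}

\noindent
{\bf Syntax and Semantics.}
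Let $T$ be a finite set of Petri net transitions over $d$ counters. Each $a\in T$
is given by two vectors $a^-,a^+\in\nats^d$ and denotes the relation
\[R(a)=\set{(a^-+v,\;a^++v)\mid v\in\nats^d}\enspace .\]
We extend $R$ to words by composition and to languages by union. For
$D\subseteq\nats^d$, we write $\post[L](D)$ for the image of $D$ under $R(L)$. A
\emph{pushdown vector addition system} is given by $T$ and a CFL
$L\subseteq T^*$, which accounts for the control states and the stack.

\begin{lemma}[cf.\ \cite{GMM}]\label{lem:acc}
For every CFL $L\subseteq T^*$ and elementary bounded $B$, the relation
$R(L\cap B)$ is effectively semilinear.
\end{lemma}
\begin{proof}
Let $B=w_1^*\cdots w_k^*$. The set of $n\in\nats^k$ with
$w_1^{n_1}\cdots w_k^{n_k}\in L$ is effectively semilinear, by Parikh's theorem
and the closure of CFLs under inverse homomorphisms and regular intersections.
For each word $w$ one can compute $w^-,w^+\in\nats^d$ with
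$R(w)=\set{(w^-+v,w^++v)\mid v\in\nats^d}$. For $m\geq1$, we have
$(x,y)\in R(w^m)$ exactly when $x\geq w^-$, $y\geq w^+$ and $y=x+m(w^+-w^-)$.
Combining these conditions gives a Presburger formula for $R(L\cap B)$.
\qed
\end{proof}

\begin{theorem}\label{th:pvas}
Let $L\subseteq T^*$ be a CFL and let $D\subseteq\nats^d$ be semilinear.
\begin{enumerate}
\item For every semilinear $S\subseteq\post[L](D)$, one can compute an elementary
bounded $B$ with $S\subseteq\post[L\cap B](D)$.
\item The set $\post[L](D)$ is semilinear if and only if it equals
$\post[L\cap B](D)$ for some elementary bounded $B$.
\end{enumerate}
Both statements also hold for the relations $R(L)$ and $R(L\cap B)$.
\end{theorem}
\begin{proof}
Statement 2 follows from statement 1 and Lem.~\ref{lem:acc}. For statement 1,
take a grammar for $L$ with initial variable $X_0$. We build a program whose
variables are the variables and the terminals of the grammar, all of dimension
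$2d$. A terminal $a$ has one production $p_a$, with empty right-hand side and
constraint $R(a)$. A grammar production $X\rightarrow Y_1\cdots Y_k$ gets the
constraint
\[\set{\bigl((x_0,x_k),(x_0,x_1),\ldots,(x_{k-1},x_k)\bigr)\mid
x_0,\ldots,x_k\in\nats^d}\enspace .\]
A run of $X_0$ is thus a derivation tree together with an execution of its yield,
and $\sem{X_0}=R(L)$.

This program is monotone. Loops on terminals are trivial. A loop on a grammar
variable $X$, with root value $(x,y)$ and hole value $(x',y')$, consists of a
derivation tree for $X\Rightarrow^*wXw'$, an execution of $w$ from $x$ to $x'$,
and an execution of $w'$ from $y'$ to $y$. To shift it by $(v,v')\in\nats^{2d}$,
add $v$ to every configuration of the first execution and $v'$ to every
configuration of the second.

Let $\eta\colon\delta^*\rightarrow T^*$ map each $p_a$ to $a$ and erase all other
productions. It maps the trace of a run to its yield, so
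$\sem{X_0}_{B'}\subseteq R(L\cap\eta(B'))$ for every $B'$. The claim for $R(L)$
follows from Th.~\ref{th:main}, with $B=\eta(B')$.

For $\post[L](D)$, add a variable $Z$ of dimension $d$ and a production
$Z\rightarrow X_0$ with constraint $\set{(y,(x,y))\mid x\in D,\ y\in\nats^d}$. As
$Z$ occurs in no right-hand side, the program remains monotone. Now
$\sem{Z}=\post[L](D)$, and we conclude in the same way.
\qed
\end{proof}

For regular $L$, this is Leroux's theorem \cite{Ler13}. If each letter just
increments a counter of its own, then $\post[L](\set{0})=\Pi(L)$, and we recover
the Parikh-boundedness of CFLs \cite{LL79,BL81,GMM}.

The theorem does not extend to two recursive threads. The language
$\set{aba^2b\cdots a^nb\mid n\geq1}$ is the intersection of two CFLs. If $b$
increments a counter, every positive value is reachable. But each factor $ba^ib$
occurs at most once in each of these words, so none has a factor $w^3$ with $b$
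occurring in $w$. Within an elementary bounded language, only finitely many
values are therefore reached.

\smallskip\noindent
{\bf Computing the Reachable Configurations.}
Guttenberg, Keskin and Meyer \cite{GKM} proved that $(x,y)\in R(L)$ is decidable,
given $T$, a CFL $L$, and $x,y$. It follows that
$R(L)\cap(D\times D')\neq\emptyset$ is decidable for semilinear $D$ and $D'$:
surround $L$ by regular languages of new transitions that produce a vector of $D$
and consume a vector of $D'$. We rely on \cite{GKM} only in
Corollaries~\ref{cor:acc} and~\ref{cor:dec}.

Let $B_n=(u_1^*\cdots u_m^*)^n$, where $u_1,\ldots,u_m$ are the words of length
at most $n$. Each elementary bounded language is contained in $B_n$ for all large
$n$. Consider the following semi-algorithm. For $n=1,2,\ldots$, compute
$S_n=\post[L\cap B_n](D)$, and return $S_n$ as soon as no configuration outside
$S_n$ is reachable from $D$. Theorem~\ref{th:pvas} gives:

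\begin{corollary}\label{cor:acc}
The semi-algorithm terminates if and only if $\post[L](D)$ is semilinear, and it
then returns this set.
\end{corollary}

Let $L_X$ be the language generated from a grammar variable $X$. If all the
summaries $R(L_X)$ are semilinear, they can be computed with Presburger
arithmetic alone. We stop when the relations $R(L_X\cap B_n)$ are closed under
the productions. By Th.~\ref{th:pvas} this eventually happens. The relations are
then exact, because the summaries are the least relations with that property.

\smallskip\noindent
{\bf Newton's Iteration.}
A grammar defines a system of fixpoint equations over the semiring of binary
relations on $\nats^d$, with least solution $(R(L_X))_X$. The construction of
\cite{GMM} rests on the finite convergence of Newton's iteration over commutative
idempotent semirings. The semiring of relations is not commutative. However, the
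Newton iterates increase, stay below the least solution, and for each $N$ some
iterate accounts for all derivation trees of Strahler number at most $N$
\cite{EKL}. Remark~\ref{rem:more} therefore gives:

\begin{corollary}
If $R(L_X)$ is semilinear, then the $X$-component of Newton's iteration equals
$R(L_X)$ after finitely many steps.
\end{corollary}

\noindent
{\bf Deciding Underapproximate Specifications.}
An incorrectness triple \cite{OH20} asserts that every configuration of a set $S$
is reachable from some configuration of $D$. For Petri nets and semilinear $S$
and $D$, such inclusions are decidable \cite{Hau90,Ler13}. We obtain the same
with recursion, and for a larger class of sentences.

\begin{corollary}\label{cor:dec}
Truth over $\nats$ is decidable for sentences $\forall x\,\exists y\;\varphi$,
where $x,y$ are tuples and $\varphi$ is a positive Boolean combination of
Presburger formulas and of atoms $(z,z')\in R(L)$ with $L$ context-free. In
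particular, $S\subseteq\post[L](D)$ and $S=\post[L](D)$ are decidable for
semilinear $S$ and $D$.
\end{corollary}
\begin{proof}
Put $\varphi$ in disjunctive normal form. Take the disjoint union of the programs
built in Th.~\ref{th:pvas} for its atoms. Add a fresh variable $Z$ with one
production per disjunct. The right-hand side lists the initial variables of the
atoms of the disjunct. The constraint expresses its Presburger part and the
arguments of its atoms, with $y$ projected away. This program is monotone and
$\sem{Z}=\set{x\mid\exists y\;\varphi}$. By Rem.~\ref{rem:more}, the inclusion
$\nats^{m_Z}\subseteq\sem{Z}$ is semi-decidable.

Its negation is semi-decidable too, because membership in $\sem{Z}$ is decidable.
Indeed, fix $x$ and a disjunct whose atoms have languages $L_1,\ldots,L_h$. Let
these act on disjoint groups of counters, and add idle counters that hold a copy
of all initial values. The disjunct is satisfiable exactly when $L_1\cdots L_h$
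leads from one computable semilinear set to another. This is decidable by
\cite{GKM}, as is the inclusion $\post[L](D)\subseteq S$ needed for equality.
\qed
\end{proof}

\subsection{Other Storage Mechanisms}

\noindent
{\bf Branching Systems.}
Suppose that all variables have dimension $d$, and that each $K_p$ is closed
under adding one vector of $\nats^d$ both to the value of the parent and to the
value of any one child. Such a program is monotone: shift the values on the path
from the root to the hole. So Th.~\ref{th:main} applies to branching vector
addition systems \cite{BLS} and to their extension in \cite{JSD}.

\smallskip\noindent
{\bf Amalgamation Systems.}
Anand, Schmitz, Sch\"utze and Zetzsche \cite{ASSZ} introduced \emph{concatenative
amalgamation systems}. We use only the following consequences of their
definition. There is a set of runs. Each run $\rho$ has a word, with a fixed
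decomposition $u_1\cdots u_m$ where $u_i\in\Sigma\cup\set{\varepsilon}$. The
language of the system consists of these words. An \emph{admissible embedding} of
$\rho$ in a run $\rho'$ writes the word of $\rho'$ as $g_0u_1g_1\cdots u_mg_m$,
and the words $g_i$ are called its \emph{gaps}. Two properties hold.
\begin{itemize}
\item The existence of an admissible embedding is a wqo on runs.
\item Given two admissible embeddings of $\rho$, with gaps $g_i$ and $g_i'$, there
is an admissible embedding of $\rho$ in some run whose $i$-th gap is $g_ig_i'$ or
$g_i'g_i$, for each $i$.
\end{itemize}

\begin{theorem}\label{th:amal}
Let $L$ be the language of a concatenative amalgamation system. For every
semilinear $S\subseteq\Pi(L)$, there is an elementary bounded $B$ with
$S\subseteq\Pi(L\cap B)$. In particular, if $\Pi(L)$ is semilinear then $L$ is
Parikh-bounded.
\end{theorem}
\begin{proof}
For each $x\in S$ choose a run $\rho_x$ whose word has Parikh image $x$, and pull
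the wqo back to $S$. By Th.~\ref{th:cover}, it suffices to find for each fan
$(x,\set{y_1,\ldots,y_h})$ a language $B$ such that $\Pi(L\cap B)$ contains
$\lin(x,\set{y_1,\ldots,y_h})$.

Let $u_1\cdots u_m$ be the decomposition of $\rho_x$. Let
$g_{0,j},\ldots,g_{m,j}$ be the gaps of an admissible embedding of $\rho_x$ in
$\rho_{y_j}$, so that $\sum_i\Pi(g_{i,j})=y_j-x$. Put
\[B_i=(g_{i,1}^*\cdots g_{i,h}^*)^h\enspace,\qquad
B=B_0\,u_1^*\,B_1\cdots u_m^*\,B_m\enspace .\]
The word of $\rho_x$ lies in $B$. Now let $n\in\nats^h$ be nonzero. For each $j$
with $n_j>0$, repeated use of the second property gives an admissible embedding
of $\rho_x$ with gaps $g_{i,j}^{n_j}$. Combining these embeddings gives one whose
$i$-th gap is a product of $g_{i,1}^{n_1},\ldots,g_{i,h}^{n_h}$ in some order.
This gap lies in $B_i$. The word of the resulting run is thus in $L\cap B$, and
its Parikh image is $x+\sum_jn_j(y_j-x)$.
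\qed
\end{proof}

\noindent
{\bf Valence Automata.}
A finite graph $\Gamma$, possibly with self-loops, specifies a storage mechanism,
and \emph{valence automata} over $\Gamma$ are finite automata equipped with that
storage \cite{Zet21}. Stacks, Petri net counters, integer counters, and their
nested combinations arise in this way. Call $\Gamma$ \emph{wild} if, ignoring
self-loops, it has an induced path or cycle on four vertices. If $\Gamma$ is
wild, its valence automata accept all recursively enumerable languages
\cite[Th.~3.1]{Zet21}. Otherwise, each of their languages is the language of a
concatenative amalgamation system \cite{ASSZ}.

\begin{corollary}
The following are equivalent for a graph $\Gamma$.
\begin{enumerate}
\item Every language of a valence automaton over $\Gamma$ that has a semilinear
Parikh image is Parikh-bounded.
\item $\Gamma$ is not wild.
\end{enumerate}
\end{corollary}
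\begin{proof}
If $\Gamma$ is not wild, apply Th.~\ref{th:amal}. If it is wild, consider the
recursive language of prefixes of even length of the Thue--Morse word. Its Parikh
image is $\set{(n,n)\mid n\in\nats}$. The Thue--Morse word is cube-free
\cite{Lot}, so this language meets every elementary bounded language in a finite
set. Hence it is not Parikh-bounded.
\qed
\end{proof}

\end{document}
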